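\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\aA}{{\cal A}}
\newcommand{\GG}{{\cal G}}
\newcommand{\KK}{{\cal K}}
\newcommand{\MM}{{\cal M}}
\newcommand{\VV}{{\cal V}}
\newcommand{\YY}{{\cal Y}}
\newcommand{\PP}{{\mathsf P}}
\newcommand{\tB}{\widetilde B}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{On the number of steps of a random force needed for densities
of projections of 2D Navier--Stokes flows}
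\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the 2D Navier--Stokes equations on the torus with a random force
that is constant on consecutive time intervals of length~$T$ and excites a
saturating family of~$N$ Fourier modes, the constant ones included. We prove
that, after~$k$ steps, the projection of the solution to any subspace of
dimension at most $(k-k_0)N$ has a density, where~$k_0$ depends only on the
forced modes. This holds for every~$T$, every viscosity, every initial state
and every additional deterministic force, and it is false with $k_0=0$. For
forces with zero mean value, we prove that there are no exceptional values
of~$T$ either, and that all finite-dimensional projections of stationary
measures have densities.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\label{s0}
This paper deals with the Navier--Stokes system on $\T^2=\R^2/2\pi\Z^2$,
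\begin{equation} \label{0.1}
\dot u+(u,\nabla)u-\nu\Delta u+\nabla p=g(t,x),\quad
\mathop{\rm div}u=0,\quad u(0)=u_0,
\end{equation}
driven by a time-discrete force
\begin{equation} \label{0.2}
g(t,x)=h(t,x)+\sum_{i\ge1}I_{[(i-1)T,iT)}(t)\,\eta_i(x).
\end{equation}
Here $h$ is deterministic, $I$ stands for the indicator function, and
the~$\eta_i$ are random fields which may involve only a few Fourier modes.
Given a finite-dimensional space~$F$ of divergence-free fields, we ask after
how many steps the projection of the solution to~$F$ has a density.

The question goes back to Agrachev, Kuksin, Sarychev and
Shirikyan~\cite{AKSS}. Their Theorem~3.1 concerns the case in which $h=0$ and
the forced modes form a saturating set. It gives a density at time~$kT$
provided that~$T$ avoids a discrete set depending on~$\nu$ and~$F$. The
number~$k$ is not estimated, and it depends on~$\nu$, on~$F$ and on the size
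of~$u_0$. In the opposite direction, if~$N$ modes are forced, then $u(kT)$ is
a smooth function of~$kN$ scalar variables, so that a density cannot exist
unless $\dim F\le kN$.

Our main result, Theorem~\ref{t3.1}, says that this count of parameters is the
only obstruction, up to a bounded number of steps. As
in~\cite[Section~4.3]{AKSS}, the forced modes include the two constant fields.
We prove that a density exists, and depends continuously on~$u_0$ in~$L^1$,
as soon as
\begin{equation} \label{0.3}
k>k_0,\qquad \dim F\le(k-k_0)N,
\end{equation}
where~$k_0$ depends only on the set of forced modes. Thus there are no
exceptional values of~$T$, and the number of steps is independent of $\nu$,
$T$, $u_0$, $h$ and the position of~$F$. If $N=\infty$, a fixed number of
steps serves all~$F$.

It is also customary to study~\eqref{0.1} on fields with zero mean value, so
that the constant modes are not forced. In that setting, with $h=0$, we again
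remove the exceptional set, both for solutions and for stationary measures
(Theorem~\ref{t3.3} and Corollary~\ref{c3.4}). Our bound for~$k$ is then
weaker than~\eqref{0.3}. It is linear in~$\dim F$ and independent of~$\nu$
and~$T$, but it is proved only for an open dense set of initial states
containing zero; for the others we need a waiting time. We do not find the
least possible~$k_0$, nor do we study the smoothness of the densities.

The other works on the subject that we know of treat noises with infinitely
many degrees of freedom on a bounded time interval. Mattingly and
Pardoux~\cite{MP} obtained smooth densities for degenerate white noise, and
Gerasimovi\v cs and Hairer~\cite{GH} proved a H\"ormander theorem covering
multiplicative noise. Hausenblas and Razafimandimby~\cite{HR} extended the
method of~\cite{AKSS} to L\'evy and fractional noises. Bounded noises that are
sufficiently irregular in time are studied in~\cite{KNS}, and the 3D case
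in~\cite{DR}.

Following~\cite{AKSS}, we use analyticity to reduce the problem to finding one
control at which the map $(\eta_1,\dots,\eta_k)\mapsto\PP_Fu(t)$ is a
submersion. The controllability theorems of Agrachev and
Sarychev~\cite{AS1,AS2} rely on rapidly oscillating controls, which are not
available when~$T$ is fixed. Instead, we pass to the frame moving with a large
mean flow. By stationary phase, a step of the force acts there as a kick whose
instant can be adjusted. A bounded number of kicks erases the initial state.
The following steps create one new direction for almost each parameter spent.
Finally, a bounded number of kicks puts these directions in general position
with respect to~$F$.

Several ingredients have a history. Large reference flows are familiar from
Coron's return method~\cite{Cor}. The generation of new modes is due
to~\cite{AS1,AS2}, and we use it in a form close to the scaling arguments
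of~\cite{GHM}. Lemma~\ref{l1.1} rests on the link between continuous spectrum
and relaxation~\cite{CKRZ}, which Lin and Xu~\cite{LX} applied to Kolmogorov
flows with the norm used below. Shear flows serve as explicit controlled
trajectories in~\cite{BBP}.

Section~\ref{s1} is devoted to the linear result on general position.
Section~\ref{s2} contains two deterministic theorems on step controls, which
are applied to random forces in Section~\ref{s3}. Two facts about analytic
maps are collected in the appendix.

\subsection*{Notation}
Let~$H$ be the space of divergence-free fields in $L^2(\T^2,\R^2)$, let
$\langle u\rangle$ be the mean value of~$u$, and let
$\dot H=\{u\in H:\langle u\rangle=0\}$, so that $H=\R^2\oplus\dot H$. The
space $\VV=\dot H\cap C^\infty$ carries the $C^\infty$ topology. We
write~$\PP_F$ for the orthogonal projection onto~$F$, $F_\C$~for the
complexification of~$F$, and $\tau_xu=u(\cdot+x)$. A point is {\it regular\/}
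for a map if the differential at that point is surjective.

With~$\Pi$ the Leray projection, we put $L=-\Delta$,
$B(u,v)=\Pi(u,\nabla)v$ and $\tB(u,v)=B(u,v)+B(v,u)$. The solution of
$\dot u+\nu Lu+B(u,u)=g$ is an analytic function of
$(\nu,u_0,g)\in(0,\infty)\times H\times L^2([0,t],H)$ with values in
$C([0,t],H)$; see~\cite{Kuk} and~\cite[Proposition~4.2]{AKSS}. Let~$\Phi_s$ be
the flow of the unforced equation in~$\dot H$. Rescaling time, we see that
$\Phi_s(v)\in\dot H$ is analytic in $(s,v)\in(0,\infty)\times\dot H$. We also
use the standard facts that $\Phi_s(\dot H)\subset\VV$ for $s>0$ and that
$\Phi:[0,\infty)\times\VV\to\VV$ is continuous~\cite{CF}.

For $l\in\Z^2\setminus\{0\}$, let $l^\bot=(-l_2,l_1)$ and
$$
e_l=-\ii\,|l|^{-2}l^\bot e^{\ii l\cdot x},\qquad
E_l=\{ze_l+\bar ze_{-l}:z\in\C\}\subset\VV.
$$
The vorticity of~$e_l$ is $e^{\ii l\cdot x}$. Setting
$m\wedge n=m_1n_2-m_2n_1$, we have
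\begin{equation} \label{0.4}
\tB(e_m,e_n)=c(m,n)\,e_{m+n},\qquad
c(m,n)=(m\wedge n)\bigl(|m|^{-2}-|n|^{-2}\bigr).
\end{equation}
In particular, $B(\xi,\xi)=0$ for $\xi\in E_l$.

A symmetric set $\KK\subset\Z^2$ containing~$0$ is {\it saturating\/} if all
of~$\Z^2$ is obtained from it by repeatedly adjoining sums $m+n$ of non-zero
elements with $c(m,n)\ne0$. Such a set generates~$\Z^2$ and contains two
non-zero vectors of different lengths. Hairer and Mattingly proved the
following converse (see~\cite{HM} and~\cite[Proposition~2.1]{HMP}).
\begin{itemize}
\item[\bf(HM)]
If a finite symmetric set~$\KK$ has these two properties, then any $l\ne0$ can
be reached from $\KK\setminus\{0\}$ by steps $n\mapsto n+j$ with
$j\in\KK\setminus\{0\}$ and $c(j,n)\ne0$.
\end{itemize}
Hence each saturating set~$\KK$ has a finite saturating subset. We fix one and
call it~$\KK_0$. Let~$H_\KK$ be the closed span of~$\R^2$ and the
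spaces~$E_l$ with $l\in\KK\setminus\{0\}$, and let $N=\dim H_\KK$. Note that
$6\le N\le\infty$.

\section{Shear flows and general position}
\label{s1}
\subsection{Definitions and a weak limit}
\label{s1.1}
For $\xi\in E_l$, let~$G_\xi$ be the time-one map of the linearised Euler
equation $\dot w=\tB(\xi,w)$. It is a continuous linear operator in~$\dot H$
and in~$\VV$. Set $j_1=(1,0)$, $j_2=(0,1)$ and $S=E_{j_1}\oplus E_{j_2}$, and
let $\pi=1-\PP_S$ in~$\dot H$. Define
$$
Z=\{l\in\Z^2:|l|>1\},\qquad \kappa_l=1-|l|^{-2},\qquad
\epsilon_l=\kappa_l^{-1/2}e_l\quad(l\in Z).
$$
Let~$Q$ be the complex Hilbert space with orthonormal basis
$\{\epsilon_l,l\in Z\}$. Its norm is equivalent to that of~$H^1$. For a finite
set $I\subset Z$, we denote by~$V_I$ the complex span of
$\{\epsilon_l,l\in I\}$.

Let $|j|=1$. By~\eqref{0.4}, the operator $A_j=\pi\tB(e_j,\cdot)$ is given by
\begin{equation} \label{1.1}
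A_j\epsilon_l=(j\wedge l)\sqrt{\kappa_l\kappa_{l+j}}\;\epsilon_{l+j},
\end{equation}
the right-hand side being zero if $l+j\notin Z$. A {\it $j$-chain\/} is a
maximal string of consecutive points $\dots,l,l+j,\dots$ of~$Z$ with
$j\wedge l\ne0$. A lattice line with $|j\wedge l|\ge2$ is one chain, and a line
with $|j\wedge l|=1$ carries two half-infinite chains. The remaining points
of~$Z$ lie on the axis~$\Z j$, and~$A_{\pm j}$ annihilate the corresponding
vectors. Let~$\Pi_j$ be the orthogonal projection onto the closed span of
these vectors.

On each chain, $A_j$ is bounded and $A_j^*=-A_{-j}$. Therefore
$$
U_j(z)=\exp(zA_j+\bar zA_{-j}),\qquad z\in\C,
$$
defined chain by chain, is unitary in~$Q$. Since $\tB(S,S)=0$, we have
\begin{equation} \label{1.2}
\pi G_\xi=U_j(z)\pi\quad\mbox{on $\VV$, where $\xi=ze_j+\bar ze_{-j}$}.
\end{equation}
The matrix entries of~$U_j(z)$ are entire functions of~$(z,\bar z)$.
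Consequently, if a polynomial in these entries is non-zero when~$U_j(z)$ is
replaced by $\exp A_j$, then it is non-zero for~$z$ in an open dense subset
of~$\C$.

\begin{lemma} \label{l1.1}
There is a sequence of real numbers~$r_n$ such that $U_j(r_n)\to\Pi_j$ in the
weak operator topology of~$Q$.
\end{lemma}

\begin{proof}
By Wiener's theorem, the matrix coefficients of a unitary group with
continuous spectrum tend to zero in quadratic Ces\`aro mean. As~$Q$ is
separable, it suffices to show that $A_j+A_{-j}$ has no eigenvector on a
chain. Number the points of the chain consecutively and multiply the $n$th
basis vector by~$\ii^n$. The eigenvalue problem becomes
$$
a_nw_{n+1}+a_{n-1}w_{n-1}=\lambda w_n,\qquad
0<a_n<1,\quad 1-a_n=O(n^{-2}),
$$
with one term missing at the end point of the chain, if there is one. If
$w\in\ell^2$ is a non-zero solution, then~$\lambda$ is real and
$|\lambda|\,\|w\|^2\le2\sum a_n|w_nw_{n+1}|<2\|w\|^2$. The transfer matrices
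are invertible and differ by summable terms from
$\bigl(\begin{smallmatrix}\lambda&-1\\1&0\end{smallmatrix}\bigr)$, which is
conjugate to a rotation. Hence $|w_n|+|w_{n+1}|$ is bounded away from zero at
infinity, a contradiction.
\end{proof}

\subsection{A transversality theorem}
\label{s1.2}
The operators $U_j(z)$ with $|j|=1$ and $e^{-sL}\tau_x$ with $s\ge0$ will be
called {\it elementary\/}. The adjoint in~$Q$ of an elementary operator is
elementary. The point of the next theorem is that the number of factors does
not depend on~$d$.

\begin{theorem} \label{t1.2}
Let $V\subset Q$ be a subspace of finite dimension~$d$ and let $C:Q\to\C^d$ be
a bounded surjective operator. Then there is a product~$M$ of at most~$30$
elementary operators such that~$CM$ is injective on~$V$.
\end{theorem}

\begin{proof}
For $d$-dimensional subspaces, we say that~$V$ {\it reduces to~$V'$ at
cost~$n$\/} if, for any bounded $C':Q\to\C^d$ that is injective on~$V'$, there
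is a product~$M$ of~$n$ elementary operators such that~$C'M$ is injective
on~$V$. This relation is transitive, and the costs add up. We shall reduce all
subspaces to a common one. A point $\omega\in\R^2$ is called {\it generic\/}
if the distances $|l-\omega|$, $l\in\Z^2$, are distinct. Almost every point is
generic.

\smallskip
{\it Step~1}.
Fix a basis of~$V$. For $K\subset Z$ with $|K|=d$, let~$v_K$ be the minor of
its coordinate matrix in the rows~$K$. Let~$\omega$ be generic. Order~$Z$ by
the distance to~$\omega$ and bring the basis to echelon form. The set~$I$ of
pivots is the unique minimiser of $\sum_{l\in K}|l-\omega|^2$ among the sets
with $v_K\ne0$. We claim that~$V$ reduces to~$V_I$ at cost~$1$.

Indeed, if~$c_K$ are the minors of~$C'$, then the Cauchy--Binet formula gives
$$
\det\bigl(C'e^{-sL}\tau_x|_V\bigr)=\sum_Kc_Kv_K
\exp\Bigl(-s\sum_{l\in K}|l|^2+\ii x\cdot\sum_{l\in K}l\Bigr).
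$$
The series converges absolutely, because $(c_K)$ and $(v_K)$ are square
summable. It is a power series in~$e^{-s}$ and a Fourier series in~$x$. The
two sums in the exponent determine $\sum_K|l-\omega|^2$, so no other non-zero
term has the same exponent as the term $K=I$. If $c_I\ne0$, the determinant is
therefore not identically zero.

\smallskip
{\it Step~2}.
Let $I\subset Z$ have~$d$ points, let $|j|=1$, and let~$\omega$ be generic,
with $\omega\cdot j>\max_{l\in I}l\cdot j+d+1$. We claim that~$V_I$ reduces at
cost~$2$ to a space~$V_{I'}$ with the following properties. The sets~$I$
and~$I'$ coincide on~$\Z j$ and have equally many points on each $j$-chain. On
each chain that is infinite in the direction~$j$, the points of~$I'$ are those
closest to~$\omega$. We call this operation a {\it push in the
direction~$j$\/}.

Consider such a chain, numbered in the direction~$j$. Let $n_1,\dots,n_r$ be
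the points of~$I$ on it and let $m+1,\dots,m+r$ be the points closest
to~$\omega$, so that $m\ge\max n_\beta$. By~\eqref{1.1}, the corresponding
minor of~$\exp A_j$ is a non-zero multiple of
$$
\det\bigl(1/(m+\alpha-n_\beta)!\bigr)_{\alpha,\beta=1}^r.
$$
Multiply the column~$\beta$ by $(m+r-n_\beta)!$. The row~$\alpha$ becomes a
polynomial in~$n_\beta$ of degree exactly $r-\alpha$, so the determinant is a
non-zero multiple of a Vandermonde determinant. Hence there is~$z$ for which
these minors of~$U_j(z)$ are non-zero on all the chains in question. The space
$U_j(z)V_I$ is a direct sum over the chains and the axis. Applying Step~1 to
it, we get the claim.

\smallskip
{\it Step~3}.
Three pushes with distant points~$\omega$ take any~$I$ into the half-plane
$\{l_2\ge2\}$. After a push downwards, all the points satisfy $|l_2|\ge2$,
except possibly $(\pm1,1)$. After a push to the right, they satisfy $l_1\ge2$,
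except possibly for one point of the half-line $\{l_1\le-1,\,l_2=1\}$. Each
point now lies on a vertical chain that is infinite upwards, and it remains to
push upwards.

\smallskip
{\it Step~4}.
Let $I\subset\{l_2\ge2\}$. For $(p,q)\in I$ and large~$n$, the entry of
$\exp(A_{-j_2})\exp(A_{j_1})$ leading from~$(p,q)$ to~$(n,0)$ comes from the
single path through~$(n,q)$. Since $\sum_n(1-\kappa_{(n,q)})<\infty$,
formula~\eqref{1.1} shows that this entry equals
$$
\bigl(\gamma_{pq}+o(1)\bigr)\frac{q^{n-p}}{(n-p)!}\,\frac{n^q}{q!}
=\bigl(\gamma_{pq}'+o(1)\bigr)\frac{q^nn^{p+q}}{n!}
\quad\mbox{as $n\to\infty$},
$$
where $\gamma_{pq},\gamma'_{pq}>0$. Different points $(p,q)$ give different
orders of growth, so these~$d$ sequences are linearly independent, and some
$d\times d$ minor is non-zero. Thus $\Pi_{j_1}U_{-j_2}(z')U_{j_1}(z)$ is
injective on~$V_I$ for suitable $z,z'$. By Lemma~\ref{l1.1}, $V_I$ reduces to
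its image under this operator at cost~$3$. By Step~1, the image reduces
to~$V_{I'}$ with $I'\subset\Z j_1$.

Now take a generic~$\omega$ with both coordinates large. A push upwards
moves~$I'$ to the horizontal lattice line nearest to~$\omega$. A push to the
right then gives the set~$I(\omega)$ of the~$d$ points of that line closest
to~$\omega$. Altogether, any~$V$ reduces to $V_{I(\omega)}$ at cost
$1+6+3+1+4=15$, for every generic~$\omega$ with sufficiently large
coordinates.

\smallskip
{\it Step~5}.
Let $V'=(\ker C)^\bot$. Choose~$\omega$ so that both~$V$ and~$V'$ reduce to
$V_*=V_{I(\omega)}$, and let~$P_*$ be the orthogonal projection in~$Q$
onto~$V_*$. There is a product~$M_1$ of~$15$ elementary operators such that
$P_*M_1:V'\to V_*$ is invertible. Passing to the adjoint, we see that~$CM_1^*$
is injective on~$V_*$. Hence there is another such product~$M_2$ for which
$CM_1^*M_2$ is injective on~$V$.
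\end{proof}

\section{Regular points for step controls}
\label{s2}
\subsection{Formulations of the results}
\label{s2.1}
In this section, $\eta_1,\dots,\eta_k$ are deterministic, $\eta_i=0$ for
$i>k$, and~$u$ is the solution of~\eqref{0.1}, \eqref{0.2}. The space~$F$ is
always finite-dimensional.

\begin{theorem} \label{t2.1}
For any saturating set~$\KK$ there is an integer $k_0=k_0(\KK)$ with the
following property. Let $\nu,T>0$, $u_0\in H$ and
$h\in L^2_{\rm loc}(\R_+,H)$. If~$k$ and $F\subset H$ satisfy~\eqref{0.3} and
$t\ge kT$, then the map
$$
(H_\KK)^k\to F,\qquad(\eta_1,\dots,\eta_k)\mapsto\PP_Fu(t),
$$
has a regular point.
\end{theorem}

\begin{theorem} \label{t2.2}
For any saturating set~$\KK$ there is an integer $k_1=k_1(\KK)$ with the
following property. Let $\nu,T>0$, $u_0=0$ and $h=0$. If $F\subset\dot H$ and
$k\ge k_1\dim F$, then the map
$$
(H_\KK\cap\dot H)^k\to F,\qquad(\eta_1,\dots,\eta_k)\mapsto\PP_Fu(kT),
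$$
has a regular point.
\end{theorem}

\subsection{Kicks at free instants}
\label{s2.2}
Let $K_\xi v=v+\xi$. An {\it $n$-kick map of duration~$\theta$\/} is a
composition
$$
\Phi_{s_n}K_{\xi_n}\cdots\Phi_{s_1}K_{\xi_1}\Phi_{s_0},\qquad
s_i>0,\quad\sum s_i=\theta,\quad
\xi_i\in E_{l_i},\quad l_i\in\KK_0\setminus\{0\}.
$$
Zero kicks are allowed, so~$n$ can always be increased. We let the
amplitudes~$\xi_i$, but not~$s_i$ or~$l_i$, depend continuously on a parameter
$\sigma\in S$. For $\theta\ge0$, let $\aA_n(\theta)$ be the set of continuous
maps $\VV\times S\to\VV$ that can be approximated, uniformly on compact sets,
by $n$-kick maps with durations arbitrarily close to~$\theta$. Maps are
composed in the first variable, with the same~$\sigma$. Approximating the
factors one after the other, we get
$$
\aA_n(\theta)\circ\aA_{n'}(\theta')\subset\aA_{n+n'}(\theta+\theta').
$$
If $\Psi\in\aA_n(\theta)$ and $s>0$, then~$\Phi_s\Psi$ can be approximated by
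$n$-kick maps of duration exactly $\theta+s$: it suffices to adjust the last
interval.

\begin{lemma} \label{l2.3}
For any $l\ne0$ there is $n=n(\KK_0,l)$ such that
$K_{\xi(\sigma)}\in\aA_n(0)$ for all continuous functions $\xi:S\to E_l$, and
$G_\xi\in\aA_{2n}(0)$ for all $\xi\in E_l$.
\end{lemma}

\begin{proof}
We first derive the second assertion from the first. For $\xi\in E_l$, the
field
$$
e^{-\nu|l|^2\delta}\xi/\delta+\Phi_\delta(v-\xi/\delta)
$$
is the value at $s=1$ of the solution of
$$
\p_sw=e^{-\nu|l|^2\delta s}\tB(\xi,w)-\delta\bigl(\nu Lw+B(w,w)\bigr),
\qquad w(0)=v.
$$
For integers $r\ge3$, we have the usual estimates
$|(\tB(\xi,w),w)_{H^r}|\le C\|w\|_{H^r}^2$ and
$|(B(w,w),w)_{H^r}|\le C\|w\|_{H^r}^3$. They bound~$w$ in~$H^r$ on $[0,1]$,
uniformly for small~$\delta$ and for~$v$ in a bounded subset of~$H^r$. The
equation for the difference then gives $w(1)-G_\xi v=O(\delta)$ in~$H^{r-2}$.
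So~$G_\xi$ is a limit of elements of $\aA_{2n}(\delta)$ as $\delta\to0$.

The first assertion is clear for $l\in\KK_0$. Suppose it holds for~$l$
and~$m$, and $c(l,m)\ne0$. For $\xi\in E_l$ and a continuous function
$w:S\to E_m$,
$$
G_{\e\xi}K_{w/\e}G_{-\e\xi}K_{-w/\e}\,v=v+\e^{-1}(G_{\e\xi}w-w)
\to v+\tB(\xi,w)\quad\mbox{as $\e\to0$}.
$$
Moreover, by~\eqref{0.4},
\begin{multline*}
\tB(e_l+e_{-l},\,ze_m+\bar ze_{-m})
+\tB(\ii e_l-\ii e_{-l},\,-\ii ze_m+\ii\bar ze_{-m})\\
=2c(l,m)(ze_{l+m}+\bar ze_{-l-m}).
\end{multline*}
Thus the assertion holds for $l+m$. It remains to recall that~$\KK_0$ is
saturating.
\end{proof}

\begin{proposition} \label{p2.4}
For any $j\in\Z^2\setminus\{0\}$ there is $n_1=n_1(\KK_0,j)$ such that, for
all $v_0\in\dot H$, $\zeta\in E_j$ and $\theta>0$, the images of~$v_0$ under
$n_1$-kick maps of duration~$\theta$ come arbitrarily close to~$\zeta$
in~$\dot H$.
\end{proposition}

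\begin{proof}
Let $v=\Phi_{\theta/2}v_0\in\VV$ and $\e>0$. Weak convergence in~$Q$ implies
strong convergence in~$L^2$, and $\Pi_{j_2}\Pi_{j_1}=0$. By Lemma~\ref{l1.1},
we can choose first~$r'$ and then~$r$ so that
$$
\|U_{j_2}(r')\Pi_{j_1}\pi v\|_{L^2}<\e,\qquad
\|U_{j_2}(r')U_{j_1}(r)\pi v\|_{L^2}<\e.
$$
In view of~\eqref{1.2}, there are $\xi\in E_{j_1}$, $\xi'\in E_{j_2}$ and
$\sigma_0\in S$ with $\|\sigma_0+G_{\xi'}G_\xi v\|_{L^2}<\e$. Put
$\zeta'=e^{\nu|j|^2\theta/2}\zeta$. As $\e\to0$, the point
$\Phi_{\theta/2}K_{\zeta'}K_{\sigma_0}G_{\xi'}G_\xi v$ tends to
$\Phi_{\theta/2}\zeta'=\zeta$. Now apply Lemma~\ref{l2.3}.
\end{proof}

\begin{proposition} \label{p2.5}
There is $n_2=n_2(\KK_0)$ with the following property. Let $\theta>0$, let
$W\subset\dot H$ be a finite-dimensional subspace orthogonal to~$S$, and let
$J\subset Z$ have $\dim W$ elements. Then there is an analytic map
$\Xi:\dot H\times S\to\dot H$ such that
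\begin{itemize}
\item[\bf(i)]
$\PP_{S\oplus W}D\Xi(0,0)$ maps $V_J\times S_\C$ onto $(S\oplus W)_\C$;
\item[\bf(ii)]
on compact subsets of $\VV\times S$, the map~$\Xi$ is a uniform limit of
$n_2$-kick maps of duration~$\theta$.
\end{itemize}
\end{proposition}

\begin{proof}
Apply Theorem~\ref{t1.2} to~$V_J$ and the surjective operator
$\PP_W:Q\to W_\C$. Since $\tau_xU_j(z)=U_j(ze^{\ii j\cdot x})\tau_x$, all the
translations in~$M$ can be moved to the right. They preserve~$V_J$ and can
then be dropped. Inserting identity factors, we may assume that
$$
M=e^{-\nu s_{30}L}U^{30}\cdots e^{-\nu s_1L}U^1e^{-\nu s_0L},
$$
where each~$U^i$ has the form~$U_j(z)$. By continuity, we may also assume that
all $s_i>0$. The determinant of $\PP_WM|_{V_J}$ is analytic in
$s_1,\dots,s_{30}>0$, and it depends on~$s_0$ only through a non-zero factor.
So we can keep it non-zero while making $s_1,\dots,s_{30}$ small and choosing
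$s_0>0$ such that $\sum s_i=\theta$. Let~$\xi_i$ correspond to~$U^i$ as
in~\eqref{1.2}, and set
$$
\Xi(v,\sigma)=\Phi_{s_{30}}\bigl(\sigma+G_{\xi_{30}}\Phi_{s_{29}}\cdots
G_{\xi_1}\Phi_{s_0}v\bigr).
$$
We have $D\Phi_s(0)=e^{-\nu sL}$. Hence $D_\sigma\Xi(0,0)$ maps~$S$ onto~$S$,
and $\PP_WD_v\Xi(0,0)=\PP_WM$ on~$V_J$. This proves~(i). Assertion~(ii)
follows from Lemma~\ref{l2.3}.
\end{proof}

\subsection{From steps to kicks}
\label{s2.3}
Fix $k\ge2$, $t\ge kT$ and a finite symmetric set
$\MM\subset\KK\setminus\{0\}$. Let~$\YY$ be the set of
$y=(y_1,\dots,y_k)\in(\R^2)^k$ such that
$$
y_{i-1}\wedge y_i\ne0,\qquad(l\cdot y_{i-1})(l\cdot y_i)<0
\qquad\mbox{for $2\le i\le k$, $l\in\MM$}.
$$
This set is open. It is non-empty, as one sees by taking~$y_i$ close to
$(-1)^iy_*$, where~$y_*$ is not orthogonal to any $l\in\MM$. Put $y_0=0$. Let
$y(s)$ be the continuous function that equals~$y_i$ at $s=iT$, is affine
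between these instants, and is constant for $s\ge kT$. For $2\le i\le k$ and
$l\in\MM$, the function $l\cdot y(s)$ has exactly one zero in the $i$th step,
namely
\begin{equation} \label{2.1}
t_{il}=(i-1)T+T\Bigl(1-\frac{l\cdot y_i}{l\cdot y_{i-1}}\Bigr)^{-1}.
\end{equation}
Since $y(s)\ne0$ there, we have $t_{il}=t_{il'}$ if and only if
$l\wedge l'=0$.

Let $z=(z_{il})$ be complex numbers with $z_{i,-l}=\bar z_{il}$. Denote by
$v(s;z,y)$ the trajectory that starts from $v_0=u_0-\langle u_0\rangle$,
receives the kicks $z_{il}e_l$ at the instants~$t_{il}$, and follows~$\Phi$ in
between. The order of the kicks is locally constant on~$\YY$, so $v(t;z,y)$ is
analytic in~$(z,y)$. Finally, for $\Lambda>0$ define
$$
X^0(s)=s\langle u_0\rangle+\int_0^s(s-r)\langle h(r)\rangle\,dr,\qquad
X(s)=X^0(s)+\Lambda\int_0^sy(r)\,dr.
$$

\begin{proposition} \label{p2.6}
Fix~$y_1$ and~$y_k$ not orthogonal to any non-zero vector of~$\Z^2$. There are
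controls $\eta_i=\eta_i(\Lambda,z,y)\in H_\KK$, continuous in~$(z,y)$, such
that $\langle u(t)\rangle=\dot X^0(t)+\Lambda y_k$ and
$$
\tau_{X(t)}\bigl(u(t)-\langle u(t)\rangle\bigr)\to v(t;z,y)
\quad\mbox{in $\dot H$ as $\Lambda\to\infty$}.
$$
The convergence is uniform on compact sets of pairs $(z,y)$, $y\in\YY$, with
the given~$y_1$ and~$y_k$.
\end{proposition}

\begin{proof}
Let $q_{il}=l\cdot(y_i-y_{i-1})/T\ne0$ and
$\gamma_{il}=\int_\R e^{\ii\Lambda q_{il}r^2/2}dr$. Define the real fields
$$
\eta_i=\frac{\Lambda}{T}(y_i-y_{i-1})
+\sum_{l\in\MM}\gamma_{il}^{-1}z_{il}\,e^{-\ii l\cdot X(t_{il})}e_l,
$$
the sum being omitted for $i=1$. Then $\langle u\rangle=\dot X$. By Galilean
invariance, $v_\Lambda=\tau_X(u-\langle u\rangle)$ solves the Navier--Stokes
system with the initial state~$v_0$ and the force
$\tau_X(g-\langle g\rangle)$. Write $v_\Lambda=w+\rho$, where
\begin{alignat*}{2}
\dot w+\nu Lw&=\tau_X(g-\langle g\rangle),&\qquad w(0)&=0,\\
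\dot\rho+\nu L\rho+B(\rho+w,\rho+w)&=0,&\rho(0)&=v_0.
\end{alignat*}
The energy estimate and Ladyzhenskaya's inequality show, in the standard way,
that $w\mapsto\rho$ is Lipschitz from bounded subsets of
$L^4([0,t]\times\T^2)$ to $C([0,t],H)$. It is therefore enough to prove that
\begin{equation} \label{2.2}
w(s)\to\sum_{i,l}z_{il}\,I_{\{s>t_{il}\}}\,e^{-\nu|l|^2(s-t_{il})}e_l
\end{equation}
in $L^4([0,t]\times\T^2)$, and also in~$H$ for $s=t$.

For $s\ge(i-1)T$, the term $(i,l)$ of the control contributes to~$w(s)$ the
vector $z_{il}e_l$ multiplied by
$$
\int_{(i-1)T}^{\min(s,iT)}e^{-\nu|l|^2(s-r)}
e^{\ii l\cdot(X^0(r)-X^0(t_{il}))}\,d\chi(r),\qquad
\chi(r)=\frac1{\gamma_{il}}\int_{-\infty}^{r-t_{il}}
e^{\ii\Lambda q_{il}x^2/2}dx.
$$
The Fresnel integral~$\chi(r)$ differs from $I_{\{r>t_{il}\}}$ by at most
$C(1+\Lambda^{1/2}|r-t_{il}|)^{-1}$. Since $X^0\in C^1$, an integration by
parts shows that this contribution converges, in the required sense, to the
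corresponding term of~\eqref{2.2}.

It remains to show that the contribution of~$h$ tends to zero in
$C([0,t],H^1)$. Its norm in that space is at most $C\|h\|_{L^2([0,t],H)}$,
whatever~$X$ is. By density and linearity, we may assume that
$h=\varphi(s)e_l$ with~$\varphi$ smooth and $l\ne0$. On each step, and on
$[kT,t]$ if $t>kT$, the function $l\cdot y(s)$ is affine and not identically
zero. Van der Corput's lemma now gives the bound $O(\Lambda^{-1/2})$. All the
estimates are uniform on the compact sets in question.
\end{proof}

\subsection{Proof of Theorem~\ref{t2.1}}
\label{s2.4}
{\it Step~1}.
We first choose the constants. If~$\KK$ is finite, let $\MM=\KK\setminus\{0\}$
and take $j\in\Z^2$ such that $|j|>2|l|$, $j\wedge l\ne0$ and $|l+j|\ne|j|$
for all $l\in\MM$. These conditions exclude only a disc and finitely many
lines. They imply that
\begin{equation} \label{2.3}
\mbox{the points $l+nj$ ($l\in\MM$, $n\ge0$) are distinct, and
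$c(j,l+nj)\ne0$}.
\end{equation}
If~$\KK$ is infinite, take $j=j_1$, and let $\MM\supset\KK_0\setminus\{0\}$
have at least $\dim F+4$ elements. In both cases, let~$n_1$ and~$n_2$ be given
by Propositions~\ref{p2.4} and~\ref{p2.5}, and set
$$
k_0=n_1+n_2+3,\qquad m=k-k_0+2,\qquad a=n_1+1,\qquad b=a+m=k-n_2.
$$
Note that~$k_0$ depends only on~$\KK$. We split $[0,t]$ into three blocks at
the instants~$aT$ and~$bT$.

Fix $y^0\in\YY$. We shall always have $y_a=y_a^0$ and $y_b=y_b^0$. The vector
$\hat y=(y_{a+1},\dots,y_{b-1})$ will vary in a small neighbourhood
of~$\hat y^0$ within the affine space on which $y_{a+1}+\dots+y_{b-1}$ is
constant. Choose $W_0\subset\dot H$ orthogonal to~$S$ so that
$F\subset\R^2\oplus S\oplus W_0$ and $\dim W_0\le\dim F$. Put
$W=\tau_{X^0(t)}W_0$ and $F'=S\oplus W$. It suffices to prove the following
property.
\begin{itemize}
\item[\bf(R)]
The vectors~$y_i$ with $i<a$ and $i>b$ can be chosen so that $y\in\YY$, the
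vectors~$y_1$ and~$y_k$ are as in Proposition~\ref{p2.6}, and the map
$(z,\hat y)\mapsto\PP_{F'}v(t;z,y)$ has a regular point.
\end{itemize}
Indeed, $\int_0^ty\,ds$ does not depend on~$\hat y$, and there is a sequence
$\Lambda\to\infty$ along which $\Lambda\int_0^ty\,ds\to0$ in~$\T^2$. By
Proposition~\ref{p2.6}, along this sequence
$$
\PP_{S\oplus W_0}u(t)\to\tau_{-X^0(t)}\PP_{F'}v(t;z,y)
$$
locally uniformly in $(z,\hat y)$. For a fixed large~$\Lambda$, the controls
lie in a finite-dimensional affine space on which $\langle u(t)\rangle$ is
constant. By~(R) and Lemma~\ref{l4.1}, the restriction of
$\PP_{S\oplus W_0}u(t)$ to this space has a regular point. Since
$\langle u(t)\rangle$ is a surjective affine function of the control, the same
point is regular for $\PP_{\R^2\oplus S\oplus W_0}u(t)$, and hence for
$\PP_Fu(t)$.

\smallskip
{\it Step~2}.
We now count the directions produced by the middle block. In this step and the
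next, time is measured from~$aT$, $\theta=mT$, and~$z$ comprises only
the~$z_{il}$ with $a<i\le b$. Let $\Psi(\zeta,z,\hat y)$ be the state at the
end of the block when the state at its beginning is~$\zeta$. For
$\zeta\in E_j$, the derivative of $\Psi(\zeta,\e z,\hat y)$ at $\e=0$ is
$$
\Gamma_\zeta(z,\hat y)=\sum_{i,l}z_{il}R_\zeta(t_{il})e_l,\qquad
R_\zeta(s)=D\Phi_{\theta-s}(\Phi_s\zeta).
$$
By analyticity, this expression makes sense for small $\zeta\in(E_j)_\C$ and
for arbitrary complex~$z_{il}$. We claim that there are a complex point~$z^*$
and a set $J'\subset\Z^2\setminus\{0\}$ with $|J'|\ge\dim F+4$ such that
\begin{equation} \label{2.4}
\mathop{\rm dist}\bigl(e_l,\mathop{\rm Im}
D\Gamma_{\lambda e_j}(z^*,\hat y^0)\bigr)\to0
\quad\mbox{as $\lambda\to0$, $\lambda\ne0$, for all $l\in J'$}.
\end{equation}
If~$\KK$ is infinite, we can take $J'=\MM$, because $\p\Gamma_0/\p z_{il}$ is
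a non-zero multiple of~$e_l$.

Let~$\KK$ be finite. Choose linearly independent $l',l''\in\MM$. Set
$z^*_{il}=1$ for $l\in\{l',l''\}$ and $z^*_{il}=0$ otherwise. The space~$\GG$
of complex tangent vectors $(\delta z,\delta\hat y)$ has dimension
$m(N-2)+2(m-2)=mN-4$. We write $\GG=\bigoplus_{l\in\MM}\GG_l$, where~$\GG_l$
consists of the variations of the~$z_{il}$ with this~$l$. In addition,
$\GG_{l'}$ contains the variations~$\delta\hat y$ with
$l''\cdot\delta y_i=0$ for all~$i$, and~$\GG_{l''}$ contains those with
$l'\cdot\delta y_i=0$ for all~$i$. For $\gamma\in\GG_l$, we have
\begin{equation} \label{2.5}
D\Gamma_\zeta(z^*,\hat y^0)\gamma
=\sum_i(\alpha_i+\beta_i\p_s)R_\zeta(s)e_l\big|_{s=t_{il}},\qquad
\alpha_i=\delta z_{il},\quad\beta_i=z^*_{il}\,\delta t_{il}.
\end{equation}
The map $\gamma\mapsto(\alpha,\beta)$ is injective on~$\GG_l$. Indeed,
as~$y_a$ is fixed, \eqref{2.1} shows that the~$\delta t_{il}$ determine the
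numbers $l\cdot\delta y_i$ successively.

Take $\zeta=\lambda e_j$. The equation linearised along
$\lambda e^{-\nu|j|^2s}e_j$ is triangular, and
$$
R_{\lambda e_j}(s)e_l=\sum_{n\ge0}\lambda^ne^{-n\nu|j|^2\theta}
w_n(\theta)\,e_{l+nj}.
$$
Here $w(s)={\bf e}:=(1,0,0,\dots)$, and
$$
\dot w_n=-\mu_nw_n-c\bigl(j,l+(n-1)j\bigr)w_{n-1},\qquad
\mu_n=\nu\bigl(|l+nj|^2-n|j|^2\bigr),
$$
with $w_{-1}=0$. We write this system as $\dot w=-{\mathsf M}w$,
where~$\mathsf M$ is lower bidiagonal. If~\eqref{2.5} vanishes for all
small~$\lambda$, then $\varphi({\mathsf M}){\bf e}=0$ for every finite section
of~$\mathsf M$, where
$$
\varphi(\mu)=\sum_i(\alpha_i+\beta_i\mu)\,e^{-(\theta-t_{il})\mu}.
$$
By~\eqref{2.3}, the vector~$\bf e$ is cyclic for these sections. Hence
$\varphi(\mu_n)=0$ for all~$n$. Since $\mu_n\to+\infty$ and the
instants~$t_{il}$ are distinct, consideration of the dominant term gives
$\alpha=\beta=0$, that is, $\gamma=0$.

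Thus, for $\zeta=\lambda e_j$, the vector~\eqref{2.5} has the form
$\sum_n\lambda^n\psi_n(\gamma)e_{l+nj}$, where the linear
functionals~$\psi_n$ have trivial common kernel in~$\GG_l$. Choose a basis
of~$\GG_l$ in echelon form, so that the numbers
$n(\gamma)=\min\{n:\psi_n(\gamma)\ne0\}$ are different for different basis
vectors. After division by~$\lambda^{n(\gamma)}$, the image of~$\gamma$ tends
to a non-zero multiple of $e_{l+n(\gamma)j}$. By~\eqref{2.3}, we
obtain~\eqref{2.4} with
$$
|J'|=mN-4=(k-k_0)N+2N-4\ge\dim F+4.
$$

\smallskip
{\it Step~3}.
At most four points of~$J'$ lie outside~$Z$. Choose $J\subset J'\cap Z$ with
$|J|=\dim W$, and let~$\Xi$ be given by Proposition~\ref{p2.5} for the
duration $t-bT$. Consider the linear map
\begin{equation} \label{2.6}
(\gamma,\sigma)\mapsto\PP_{F'}D\Xi(\Phi_\theta\zeta,0)
\bigl(D\Gamma_\zeta(z,\hat y^0)\gamma,\sigma\bigr).
\end{equation}
By~\eqref{2.4} and Proposition~\ref{p2.5}\,(i), it is onto~$F'_\C$ for $z=z^*$
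and $\zeta=\lambda e_j$ with small $\lambda\ne0$. Its minors are holomorphic
in~$(\zeta,z)$, so it is also surjective for some $\zeta\in E_j$ and some~$z$
with $z_{i,-l}=\bar z_{il}$. Now~\eqref{2.6} is the limit, as $\e\to0$, of the
differential at $(z,\hat y^0,0)$ of the map
$\e^{-1}\PP_{F'}\Xi(\Psi(\zeta,\e z,\hat y),\e\sigma)$. We conclude that, for
this~$\zeta$,
\begin{equation} \label{2.7}
(z,\hat y,\sigma)\mapsto\PP_{F'}\Xi\bigl(\Psi(\zeta,z,\hat y),\sigma\bigr)
\quad\mbox{has a regular point}.
\end{equation}

\smallskip
{\it Step~4}.
The map $\Psi(\zeta,\cdot,\cdot)$ is continuous with values in~$\VV$. By
Proposition~\ref{p2.5}\,(ii) and Lemma~\ref{l4.1}, we can replace~$\Xi$
in~\eqref{2.7} by an $n_2$-kick map~$\Psi_2$ of duration $t-bT$ in such a way
that the image still has an interior point. Regard the amplitudes
$\xi=(\xi_1,\dots,\xi_{n_2})$ of~$\Psi_2$ as free variables. This can only
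enlarge the image, so the analytic map
$$
(z,\hat y,\xi)\mapsto\PP_{F'}\Psi_2\bigl(\Psi(\zeta,z,\hat y);\xi\bigr)
$$
has a regular point. Fix it, together with a non-zero minor of order~$\dim F'$
of the differential. By Proposition~\ref{p2.4}, the minor remains non-zero
when~$\zeta$ is replaced by $\Psi_1(v_0)$, for a suitable $n_1$-kick
map~$\Psi_1$ of duration~$aT$.

It remains to distribute the kicks of~$\Psi_1$ and~$\Psi_2$ among the steps.
With everything else frozen, the minor is an analytic function of their
instants, which range over a product of two open simplices. It is therefore
non-zero on an open dense subset of that product. Label the kicks of~$\Psi_1$
by $i=2,\dots,a$ and those of~$\Psi_2$ by $i=b+1,\dots,k$, and let
$l_i\in\MM$ be their wave vectors. By~\eqref{2.1}, the map
$$
(y_1,\dots,y_{a-1},y_{b+1},\dots,y_k)\mapsto(t_{il_i})_i,\qquad y\in\YY,
$$
is a submersion into the product of simplices. Indeed, starting from~$y_a$
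and~$y_b$ and moving outwards, each new vector controls one new instant. So
the minor is non-zero for a non-empty open set of these vectors. In this set
we can pick a point with~$y_1$ and~$y_k$ as in Proposition~\ref{p2.6}. Taking
$z_{il}=0$ for $l\ne\pm l_i$ in the outer blocks, we obtain~(R). \qed

\subsection{Proof of Theorem~\ref{t2.2}}
\label{s2.5}
{\it Step~1}.
Call a path {\it admissible\/} if it starts in $\KK_0\setminus\{0\}$ and its
steps are those allowed in~(HM) for~$\KK_0$. We claim that there is
$r=r(\KK_0)$ such that every $l\ne0$ is the end of an admissible path made of
at most~$r$ runs of equal steps.

Take linearly independent $p,q\in\KK_0$. Let $\rho\ge1$ be so large that
$\alpha p+\beta q$ is longer than~$p$ and~$q$ whenever
$\max(|\alpha|,|\beta|)\ge\rho$. Changing the signs of~$p,q$ and interchanging
them if necessary, write $l=\alpha p+\beta q$ with $\alpha\ge\beta\ge0$.
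Suppose that $\alpha\ge\rho$. Let $l'=\alpha'p+\beta'q$, where
$\alpha'\in[\rho,\rho+1)$ and $\beta'\in(0,1]$ are congruent to~$\alpha$
and~$\beta$ modulo~$1$. We can go from~$l'$ to $\alpha p+\beta'q$ by
steps~$p$, and then to~$l$ by steps~$q$ or by a step~$-q$. All these steps are
allowed. The points~$l'$ and the points~$l$ with $\alpha<\rho$ form a finite
set, to which we apply~(HM). This proves the claim.

\smallskip
{\it Step~2}.
Let $j\in\KK_0\setminus\{0\}$ and $\xi=ze_j+\bar ze_{-j}$. A {\it pulse\/}
consists of two consecutive steps with the forces~$\xi$ and
$-e^{-\nu|j|^2T}\xi$. The corresponding solution issued from zero is
$\phi(s)\xi$, where $\phi>0$ on $(0,2T)$ and $\phi(2T)=0$. Let~$M_j(z)$ be the
resolving operator, over $[0,2T]$, of the equation linearised along it. In the
Taylor expansion of $M_j(z)e_l$, the coefficient of~$z^n\bar z^0$ is
$w_n(2T)e_{l+nj}$, where $w_0=e^{-\nu|l|^2s}$ and
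$$
\dot w_n=-\nu|l+nj|^2w_n-\phi(s)\,c\bigl(j,l+(n-1)j\bigr)w_{n-1},
\qquad w_n(0)=0.
$$
If the steps from~$l$ to $l+nj$ are allowed, induction shows that~$w_n$ has a
constant sign and does not vanish on $(0,2T]$. By Step~1, every~$e_l$ is thus
a multiple of a Taylor coefficient of some product
$M_{j^r}(z_r)\cdots M_{j^1}(z_1)e_{l^0}$ with $l^0,j^1,\dots,j^r\in\KK_0$. It
follows that the vectors
\begin{equation} \label{2.8}
M_{j^r}(z_r)\cdots M_{j^1}(z_1)\xi_0,\qquad\xi_0\in H_{\KK_0}\cap\dot H,
\end{equation}
span a dense subspace of~$\dot H$.

\smallskip
{\it Step~3}.
Let $k_1=2r+1$. A {\it cycle\/} is a step with zero force followed by~$r$
pulses. It takes zero to zero, and variations of the force in its first step
produce the vectors~\eqref{2.8} at its end. We show by induction that~$n$
suitable cycles give a differential of rank at least~$n$, for $n\le\dim F$.

Suppose this is true for some $n<\dim F$. Let~$R$ be the linearised resolving
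operator over the~$n$ cycles. When all the amplitudes vanish, $R$ is a heat
operator and~$\PP_FR$ is onto~$F$. By analyticity, we can perturb the
amplitudes so that~$\PP_FR$ is onto and the image~$F_n$ of the differential
still has dimension at least~$n$. If $F_n\ne F$, then $(\PP_FR)^{-1}F_n$ is a
proper closed subspace, which misses one of the vectors~\eqref{2.8}. Placing
the corresponding cycle before the others increases the rank. If $F_n=F$, any
cycle will do. Finally, if $k>k_1\dim F$, we begin with additional steps of
zero force. \qed

\section{Applications}
\label{s3}
We now assume that the~$\eta_i$ in~\eqref{0.2} are random and satisfy the
following condition, in which~$E$ is a closed subspace of~$H$.
\begin{itemize}
\item[\bf(A)]
There is a finite or infinite orthonormal basis~$\{g_n\}$ of~$E$ such that
$\eta_i=\sum_n\xi_{in}g_n$ almost surely, where the~$\xi_{in}$ are independent
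real random variables with absolutely continuous laws.
\end{itemize}
This is implied by condition~(D) of~\cite{AKSS}. Nothing is assumed about
moments, supports or continuity of the densities. Given a finite-dimensional
space~$F$, we write $\lambda_{u_0}(t)$ for the law of~$\PP_Fu(t)$.

\subsection{Time-discrete forces acting on the mean flow}
\label{s3.1}

\begin{theorem} \label{t3.1}
Let~$\KK$ be a saturating set, let $N=\dim H_\KK\le\infty$, and let
$k_0=k_0(\KK)$ be the integer from Theorem~\ref{t2.1}. Suppose that~{\rm(A)}
holds with $E\supset H_\KK$. Let $\nu,T>0$ and $h\in L^2_{\rm loc}(\R_+,H)$ be
arbitrary. If $k>k_0$, $t\ge kT$, and $F\subset H$ is a finite-dimensional
subspace with $\dim F\le(k-k_0)N$, then the following assertions hold.
\begin{itemize}
\item[\bf(i)]
For every $u_0\in H$, the measure $\lambda_{u_0}(t)$ has a density with
respect to the Lebesgue measure on~$F$.
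\item[\bf(ii)]
The map $u_0\mapsto\lambda_{u_0}(t)$ is continuous on~$H$ for the total
variation norm.
\end{itemize}
\end{theorem}

\begin{proof}
Choose~$k'$ with $k'T\ge t$. Then $\PP_Fu(t)$ is an analytic function of
$(u_0,\eta_1,\dots,\eta_{k'})\in H\times E^{k'}$. By Theorem~\ref{t2.1}, for
each~$u_0$ it has a regular point in~$E^{k'}$. It remains to apply
Proposition~\ref{p4.2}.
\end{proof}

\begin{example} \label{e3.2}
The theorem is false with $k_0=0$, for every finite~$\KK$. Take $E=H_\KK$,
$u_0=0$, $h=0$ and $t=kT$. Let~$F$ be a space of dimension~$kN$ consisting of
fields that do not depend on~$x_2$. Then $\PP_Fu(t)$ is unchanged when all
the~$\eta_i$ are translated in~$x_2$. So its differential annihilates
$(\p_2\eta_1,\dots,\p_2\eta_k)$, and its Jacobian determinant vanishes
identically. By Sard's theorem, $\lambda_0(t)$ is carried by a Lebesgue null
set.
\end{example}

\subsection{Time-discrete forces with zero mean value}
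\label{s3.2}

\begin{theorem} \label{t3.3}
Let~$\KK$ be a saturating set and let $k_1=k_1(\KK)$ be the integer from
Theorem~\ref{t2.2}. Suppose that $h=0$ and that~{\rm(A)} holds with
$H_\KK\cap\dot H\subset E\subset\dot H$. Then for any $\nu,T>0$ and any
finite-dimensional $F\subset\dot H$ there are open dense sets
$O_k\subset\dot H$, $k\ge k_1\dim F$, which contain zero and have the
following properties.
\begin{itemize}
\item[\bf(i)]
For $u_0\in O_k$, the measure $\lambda_{u_0}(kT)$ has a density and depends
continuously on~$u_0$ in the total variation norm.
\item[\bf(ii)]
Any bounded subset of~$\dot H$ lies in~$O_k$ for all sufficiently large~$k$.
\end{itemize}
\end{theorem}

\begin{proof}
Let~$O_k$ be the set of~$u_0$ for which the map
$E^k\ni(\eta_1,\dots,\eta_k)\mapsto\PP_Fu(kT)$ has a regular point. It is
open, and it contains zero by Theorem~\ref{t2.2}. It is dense because the
minors of the differential are analytic in~$u_0$. Assertion~(i) follows from
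Proposition~\ref{p4.2}. Taking $\eta_1=0$, we see that
$\Phi_T^{-1}(O_k)\subset O_{k+1}$. Since
$\|\Phi_su_0\|_{L^2}\le e^{-\nu s}\|u_0\|_{L^2}$, this gives~(ii).
\end{proof}

If the~$\eta_i$ are identically distributed and $h=0$, then $u(kT)$ is a
Markov chain. In the setting of Section~\ref{s3.1} its mean value is a random
walk, so stationary measures can occur only in the present setting.

\begin{corollary} \label{c3.4}
Under the hypotheses of Theorem~\ref{t3.3}, let the~$\eta_i$ be identically
distributed. Then, for all $\nu,T>0$, every finite-dimensional projection of
every stationary measure~$\mu$ on~$\dot H$ has a density.
\end{corollary}

\begin{proof}
Let $\Gamma\subset F$ be a Borel set of Lebesgue measure zero. By stationarity
and~(i),
$$
\mu(\PP_F^{-1}\Gamma)=\int\lambda_{u_0}(kT)(\Gamma)\,\mu(du_0)
\le\mu(\dot H\setminus O_k).
$$
By~(ii), the right-hand side tends to zero as $k\to\infty$.
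\end{proof}

\section{Appendix}
\label{s4}
\subsection{Stability of regular points}
The following fact is standard (cf.~\cite[Proposition~4.1]{AKSS}).

\begin{lemma} \label{l4.1}
A smooth map~$f$ from an open set $D\subset\R^n$ to~$\R^d$ has a regular point
if and only if $f(D)$ has an interior point. In that case, there are a compact
set $K\subset D$ and $\e>0$ such that $\tilde f(K)$ has an interior point for
any continuous map~$\tilde f$ with $\sup_K|f-\tilde f|\le\e$.
\end{lemma}

\begin{proof}
The first assertion follows from Sard's theorem and the implicit function
theorem. The latter also gives a continuous right inverse~$\psi$ of~$f$ on a
closed ball of some radius~$2\e$. Let~$K$ be the image of~$\psi$. The map
$\tilde f\circ\psi$ moves each point by at most~$\e$. By Brouwer's theorem,
its image contains the concentric ball of radius~$\e$.
\end{proof}

\subsection{Images of product measures}
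We use the following result~\cite[Theorem~2.1 and Remark~2.3]{AKSS}. Let
$f(u,x)\in F$ be analytic in $(u,x)\in H\times\R^d$, and let $f(u,\cdot)$ have
a regular point for each~$u$ in an open set. Then, on that set, the image
under $f(u,\cdot)$ of a probability measure with a continuous density is
absolutely continuous and depends continuously on~$u$ in total variation.
Taking images does not increase the total variation distance, so the same is
true for an arbitrary density, by approximation in~$L^1$. The next proposition
is a variant of~\cite[Theorem~2.2]{AKSS}; see also~\cite{HR}.

\begin{proposition} \label{p4.2}
Let~$\eta$ be a random vector in a separable Hilbert space~$Y$ whose
coordinates in some orthonormal basis are independent and have densities. Let
$f:H\times Y\to F$ be analytic, and let $f(u_0,\cdot)$ have a regular point.
Then the law of $f(u_0,\eta)$ has a density, and the law of $f(u,\eta)$ is
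continuous at $u=u_0$ in total variation.
\end{proposition}

\begin{proof}
Let $d=\dim F$. There are~$d$ basis vectors for which the corresponding
minor~$\Delta(x)$ of $D_xf(u_0,x)$ is not identically zero. Let~$Y_n$ be the
span of the first~$n$ basis vectors. On each affine space $x+Y_n$, the
analytic function~$\Delta$ either vanishes identically or has a null zero set.
By Fubini's theorem, almost surely on the event $\{\Delta(\eta)=0\}$ the
function~$\Delta$ vanishes on $\eta+Y_n$ for all~$n$. The union of these
spaces is dense, so this is impossible. Hence $\Delta(\eta)\ne0$ almost
surely.

Now condition on all the coordinates except the~$d$ chosen ones. For almost
every value of the condition, we get an analytic map $\R^d\to F$ that has a
regular point for all~$u$ near~$u_0$. The result quoted above applies to the
conditional laws. Integrating over the condition and using dominated
convergence, we obtain both assertions.
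\end{proof}

\begin{thebibliography}{99}

\bibitem{AKSS}
A.~Agrachev, S.~Kuksin, A.~Sarychev, A.~Shirikyan, On finite-dimensional
projections of distributions for solutions of randomly forced 2D
Navier--Stokes equations, {\it Ann. Inst. H.~Poincar\'e Probab. Statist.}
{\bf43} (2007), 399--415. Numbering refers to arXiv:math/0603295.

\bibitem{AS1}
A.~Agrachev, A.~Sarychev, Navier--Stokes equations: controllability by means
of low modes forcing, {\it J. Math. Fluid Mech.} {\bf7} (2005), 108--152.

\bibitem{AS2}
A.~Agrachev, A.~Sarychev, Controllability of 2D Euler and Navier--Stokes
equations by degenerate forcing, {\it Comm. Math. Phys.} {\bf265} (2006),
673--697.

\bibitem{BBP}
J.~Bedrossian, A.~Blumenthal, S.~Punshon-Smith, Lagrangian chaos and scalar
advection in stochastic fluid mechanics, arXiv:1809.06484.

\bibitem{CF}
P.~Constantin, C.~Foias, {\it Navier--Stokes Equations}, University of Chicago
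Press, 1988.

\bibitem{CKRZ}
P.~Constantin, A.~Kiselev, L.~Ryzhik, A.~Zlato\v s, Diffusion and mixing in
fluid flow, {\it Ann. of Math.} {\bf168} (2008), 643--674.

\bibitem{Cor}
J.-M.~Coron, {\it Control and Nonlinearity}, American Mathematical Society,
2007.

\bibitem{DR}
A.~Debussche, M.~Romito, Existence of densities for the 3D Navier--Stokes
equations driven by Gaussian noise, arXiv:1203.0417.

\bibitem{GH}
A.~Gerasimovi\v cs, M.~Hairer, H\"ormander's theorem for semilinear SPDEs,
arXiv:1811.06339.

\bibitem{GHM}
N.~Glatt-Holtz, D.~Herzog, J.~Mattingly, Scaling and saturation in
infinite-dimensional control problems with applications to stochastic partial
differential equations, arXiv:1706.01997.

\bibitem{HM}
M.~Hairer, J.~Mattingly, Ergodicity of the 2D Navier--Stokes equations with
degenerate stochastic forcing, {\it Ann. of Math.} {\bf164} (2006), 993--1032.

\bibitem{HMP}
M.~Hairer, J.~Mattingly, \'E.~Pardoux, Malliavin calculus and ergodic
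properties of highly degenerate 2D stochastic Navier--Stokes equation,
arXiv:math/0409057.

\bibitem{HR}
E.~Hausenblas, P.~Razafimandimby, Existence of a density of the 2Dim
stochastic Navier Stokes equation driven by L\'evy processes or fractional
Brownian motion, arXiv:1704.01026.

\bibitem{Kuk}
S.~Kuksin, Diffeomorphisms of function spaces that correspond to quasilinear
parabolic equations, {\it Mat. Sb.} {\bf117} (1982), 359--378.

\bibitem{KNS}
S.~Kuksin, V.~Nersesyan, A.~Shirikyan, Exponential mixing for a class of
dissipative PDEs with bounded degenerate noise, {\it Geom. Funct. Anal.}
{\bf30} (2020), 126--187.

\bibitem{LX}
Z.~Lin, M.~Xu, Metastability of Kolmogorov flows and inviscid damping of shear
flows, {\it Arch. Ration. Mech. Anal.} {\bf231} (2019), 1811--1852.

\bibitem{MP}
J.~Mattingly, \'E.~Pardoux, Malliavin calculus for the stochastic 2D
Navier--Stokes equation, {\it Comm. Pure Appl. Math.} {\bf59} (2006),
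1742--1790.

\end{thebibliography}
\end{document}
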